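\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\nub}{\bar\nu}
\newcommand{\etab}{\bar\eta}
\newcommand{\Sin}{\mathbf{s}_{\rm in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypotheses}[theorem]{Assumptions}

\begin{document}

\title[Sharp Gaussian approximation of the chemostat]{Gaussian approximation of the mass-structured chemostat: optimal spaces and optimal rates}
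\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cloez and Fritsch obtained a central limit theorem, without rate, for the mass-structured individual-based chemostat in the dual of the Sobolev space of order $3$.

We show that the convergence holds for every order $3/2<r\le3$, and down to $r>1/2$ if the initial mass distribution is regular. We then couple the fluctuation process with its Gaussian approximation, uniformly on bounded time intervals, and determine the optimal polynomial rate for each $r$. If the initial density is bounded below and $r\ge5/2$, the error is $n^{-1/2}$ up to logarithms, as in the finite-dimensional theorem of Kurtz. Without this lower bound, the optimal rate is $n^{-1/4}$.

The main tool is a coupling of Koml\'os--Major--Tusn\'ady type for jump martingales of large dimension.

\medskip\noindent
\textit{Mathematics Subject Classification (MSC2020):} 60F17, 60F05, 60G57, 60G44, 92D25
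\end{abstract}

\maketitle

\section{Introduction}

A chemostat is a stirred vessel in which micro-organisms consume a nutrient that is constantly renewed. In the model of Campillo and Fritsch \cite{CaF}, each bacterium has a mass, grows, divides and is eventually washed out. When the volume $n$ of the vessel is large, the population is close to the solution of a growth-fragmentation equation coupled with an equation for the nutrient.

The main theorem of Cloez and Fritsch \cite[Theorem 1.2]{CF} describes the next order. If the initial fluctuations are bounded in mean square in the dual Sobolev space $W_2^*$ and converge in $W_3^*$, then the fluctuation process has a Gaussian limit in $W_3^*$. Their compactness method goes back to \cite{Mel} and has also been applied to age-structured populations \cite{Tran,FHJK}. It gives no rate, and it does not identify the natural space. Later work on these chemostat models has addressed other questions, such as quasi-stationarity \cite{CF2} and diffusive growth \cite{Tch}.

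For density-dependent Markov chains with finitely many types, the rate is known: Kurtz \cite{Kurtz} deduced a pathwise error of order $n^{-1/2}\log n$ from the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. He uses one Poisson clock for each possible jump, which cannot be done with a continuous trait. There are versions of \cite{KMT} for independent random vectors \cite{Zai} and for weakly dependent sequences \cite{BLW}; see \cite{CMU} for their dependence on the dimension. For mean-field systems, rates up to $n^{-1/2}$ have recently been proved for finite-dimensional projections or smooth functionals of the fluctuation field \cite{Due,CN,BS,HZZ}, and \cite{Kin} gives a quantitative functional limit theorem for kinetic systems. We know of no analogue of the theorem of Kurtz for a measure-valued population process.

In this work we prove such an analogue for the chemostat. We also find the lowest Sobolev orders for which the central limit theorem holds, and the optimal exponent of $n$ for each order.

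There are two ingredients. First, we write the equations along the random growth flow, so that the transport term costs no derivative. Second, we couple the martingale part with a Gaussian martingale (Proposition \ref{prop:A}). For this we use the Lindeberg interpolation with a Gaussian future, as in \cite{Bol}. Following the idea of \cite{OV,LNP,Bon}, we regard the interpolation as a flow whose velocity is a conditional expectation. The new point is to spread each jump over the future at all dyadic time scales. Each coordinate of the path then moves quickly only during a short part of the interpolation, and the superposition principle \cite{AGS} controls all coordinates within one coupling.

The results are stated below. Section \ref{sec:clt} proves the upper bounds. Section \ref{sec:opt} studies an explicit model which shows that they are optimal.

\subsection*{Main results}

Let $\nub^n_t=\frac1n\sum_i\delta_{X^i_t}$, where the $X^i_t\in[0,M]$ are the masses of the bacteria present at time $t$, and let $S^n_t$ be the substrate concentration. A bacterium of mass $x$
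\begin{itemize}
\item grows at speed $g(S^n_t,x)$;
\item is removed at rate $D>0$;
\item is replaced, at rate $b(S^n_t,x)$, by two bacteria of masses $\alpha x$ and $(1-\alpha)x$, where $\alpha$ has an arbitrary law $Q$ on $[0,1]$.
\end{itemize}
The substrate satisfies $S^n_0=S_0$ and $\dot S^n_t=D(\Sin-S^n_t)-\chi\,\nub^n_t(g(S^n_t,\cdot))$, where $\chi>0$ is the constant $k/V$ of \cite{CF}. Put $\bar S=\max(S_0,\Sin)$.

\begin{hypotheses}[Regularity of the coefficients]\label{hyp}\
\begin{enumerate}
\item The maps $s\mapsto g(s,\cdot)$ and $s\mapsto b(s,\cdot)$ are continuous from $[0,\bar S]$ to $\C^3([0,M])$ and continuously differentiable from $[0,\bar S]$ to $\C^2([0,M])$. The functions $\partial_sg$ and $\partial_sb$ are Lipschitz in $s$, uniformly in $x$.
\item We have $g,b\ge0$ and $g(s,0)=g(s,M)=g(0,x)=0$.
\end{enumerate}
\end{hypotheses}

These assumptions are in force throughout, and they keep $S^n$ in $[0,\bar S]$. They add regularity in $x$ to those printed in \cite{CF}. Some addition is needed for the theorem of \cite{CF} itself; see Remark \ref{rem:reg}. Set $\Delta_\alpha f(x)=f(\alpha x)+f((1-\alpha)x)-f(x)$ and
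\[
B_sf=b(s,\cdot)\int_0^1\Delta_\alpha f\,Q(\dif\alpha)-Df,\qquad L_sf=g(s,\cdot)f'+B_sf .
\]
Given a finite positive measure $\xi_0$, the deterministic limit $(S,\xi)$ of \cite{CaF} solves
\begin{equation}\label{eq:det}
\tfrac{\dif}{\dif t}\xi_t(f)=\xi_t(L_{S_t}f),\qquad \dot S_t=D(\Sin-S_t)-\chi\,\xi_t(g(S_t,\cdot)).
\end{equation}
The fluctuation process is $\etab^n=(\eta^n,R^n)=\sqrt n\,(\nub^n-\xi,\,S^n-S)$. We denote by $\etab[\mu]=(\eta,R)$ the solution of the limit system of \cite{CF} started from $\mu$:
\begin{equation}\label{eq:lim}
\begin{cases}
\eta_t(f)=\mu(f)+\int_0^t\big[\eta_u(L_{S_u}f)+R_u\,\xi_u(\partial_sL_{S_u}f)\big]\dif u+G_t(f),\\[2pt]
R_t=-\int_0^t\big[DR_u+\chi\,\eta_u(g(S_u,\cdot))+\chi R_u\,\xi_u(\partial_sg(S_u,\cdot))\big]\dif u .
\end{cases}
\end{equation}
It is understood in the mild sense of Section \ref{sec:mart}. Here $G$ is a centred Gaussian martingale, independent of $\mu$, with $\dif\langle G(f),G(h)\rangle_t=c_t(f,h)\,\dif t$ and
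\begin{equation}\label{eq:cov}
c_t(f,h)=\xi_t\Big(b(S_t,\cdot)\int_0^1\Delta_\alpha f\,\Delta_\alpha h\,Q(\dif\alpha)+Dfh\Big).
\end{equation}

Let $W_r$ be the $L^2$-Sobolev space of real order $r$ on $[0,M]$, let $\|\cdot\|_{-r}$ be the norm of its dual $W_r^*$ (see Section \ref{sec:fun}), and let $\HH_r=W_r^*\times\RR$. Two optional properties of $\xi_0$ affect the results:
\begin{itemize}
\item[(R)] the measure $x\,\xi_0(\dif x)$ has a density of bounded variation;
\item[(P)] $\xi_0(\dif x)\ge c_0\,\dif x$ on $[0,M]$, for some $c_0>0$.
\end{itemize}
For an arbitrary $\xi_0$ we take $r_*=3/2$ and $\kappa=1/2$. Under (R) we may take $r_*=1/2$ instead, and under (P) we may take $\kappa=1$ instead. The horizon $T>0$ is fixed.

\begin{theorem}[Central limit theorem in the optimal spaces]\label{th:clt}
Let $r_*<r\le3$. If $\eta^n_0$ converges in law to $\eta_0$ in $W_r^*$, then $\etab^n$ converges in law to $\etab[\eta_0]$ in $\DD([0,T],\HH_r)$.
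\end{theorem}

For $r=3$ this is the convergence stated in \cite{CF}, without the moment bound in $W_2^*$. To quantify it, we measure the initial fluctuation by
\[
A_n=1+\|\eta_0^n\|_{(\C^1)^*}\ \text{ if } r_*=\tfrac32,\qquad
A_n=1+\|\eta_0^n\|_{-(1/2+1/\log n)}\ \text{ if } r_*=\tfrac12 .
\]
Our main result is the following.

\begin{theorem}[Strong approximation]\label{th:rate}
Let $r_*<r\le3$ and
\[
\rho=\tfrac12\min(r-r_*,\,\kappa).
\]
For every $n\ge n_0$ and every deterministic initial population, the processes $\etab^n$ and $\etab[\eta_0^n]$ can be constructed on one probability space so that
\[
\EE\sup_{t\le T}\big\|\etab^n_t-\etab_t[\eta_0^n]\big\|_{\HH_r}\le C\,A_n^2\,(\log n)^c\,n^{-\rho}.
\]
The exponent $c$ is absolute. The constants $C$ and $n_0$ depend only on $T$, $r$, $S_0$, $\xi_0$ and the coefficients.
\end{theorem}

In the space $W_3^*$ of \cite{CF}, the rate is therefore $n^{-1/4}$ in general and $n^{-1/2}$ under (P), up to logarithms. Under (R) and (P), the rate $n^{-1/2}$ already holds in $W_{3/2}^*$.

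Let $\W_r(X,X')$ be the supremum of $|\EE F(X)-\EE F(X')|$ over the bounded Borel functions $F$ on $\DD([0,T],\HH_r)$ that are $1$-Lipschitz for the uniform norm. It is a lower bound for the mean uniform distance in any coupling.

\begin{corollary}[Independent initial masses]\label{cor}
Let $\xi_0\neq0$, and start from $\lfloor n\xi_0(1)\rfloor$ independent masses of law $\xi_0/\xi_0(1)$. Let $\eta_0$ be the centred Gaussian field with covariance $\xi_0(fh)-\xi_0(f)\xi_0(h)/\xi_0(1)$. Then $\W_r(\etab^n,\etab[\eta_0])\le C(\log n)^c n^{-\rho}$ for $r_*<r\le3$ and $n\ge n_0$.
\end{corollary}

\begin{theorem}[Optimality]\label{th:opt}
Consider any of the four choices of $(r_*,\kappa)$.
\begin{enumerate}
\item For each $r\in(r_*,3]$, there are coefficients, a measure $\xi_0$ allowing this choice, and deterministic initial populations with $A_n\le C\sqrt{\log n}$, such that
\[
\liminf_{n\to\infty}\ n^{\rho}\,\W_r(\etab^n,\etab[\eta_0^n])>0 .
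\]
If $\rho=1/2$, this remains true with $\sqrt n/\log n$ in place of $n^\rho$.
\item Theorem \ref{th:clt} does not extend to any $r\le r_*$.
\end{enumerate}
\end{theorem}

\section{Central limit theorem and strong approximation}\label{sec:clt}

\subsection{Functional notations}\label{sec:fun}

From now on $n$ is large and, unless stated otherwise, the initial population is deterministic. We set
\[
p=\log n,\qquad \sigma=\tfrac12+\tfrac1p .
\]
Constants $C$ do not depend on $n$ or on the initial population, and $a\lesssim b$ means $a\le Cp^cb$ with $c$ absolute. Note that the maximum of $O(n)$ random variables has $L^p$ norm at most $C$ times the largest of their $L^p$ norms.

Take a $\C^4$ orthonormal wavelet basis of $L^2([0,M])$, adapted to the boundary, which characterizes $W_r$ for $0\le r\le3$ \cite{CDV}. Level $j$ contains $2^j$ wavelets, with boundedly overlapping supports and with $i$-th derivatives of size $O(2^{j/2+ij})$. As in \cite{Cie}, we apply to each level an orthogonal Hadamard matrix, whose entries are $\pm2^{-j/2}$. This gives an orthonormal basis $(e_k)_{k\ge1}$ such that
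\begin{equation}\label{eq:basis}
\|e_k\|_{\C^i}\le Ck^i\qquad(0\le i\le3).
\end{equation}
We norm $W_r$ and $W_r^*$ by
\[
\|f\|_r^2=\sum_kk^{2r}\langle f,e_k\rangle^2,\qquad\|\mu\|_{-r}^2=\sum_kk^{-2r}\mu(e_k)^2,
\]
and we write $\pi_K$ for the projection on the span of the $e_k$ with $k\le K$.

Let $\B$ be the space $W_\sigma$ with the norm $\|f\|_\infty+\|f\|_\sigma$. For $\X=\C^1$ or $\B$, let $\X^+$ be the space normed by $\|f\|_\X+\|f'\|_\X$; thus $(\C^1)^+=\C^2$. We call \emph{test spaces} the spaces $\C^1$, $\C^2$ and $W_r$ with $r_*<r\le3$, together with $\B$ and $\B^+$ when $r_*=1/2$. Each test space $\Y$ satisfies $\|f\|_\B\le C\|f\|_\Y\le C'\|f\|_{\C^3}$.

\begin{lemma}[Bounded operators]\label{lem:op}
The following operators are bounded on each test space, uniformly in $n$: multiplication by a $\C^3$ function; composition with a $\C^3$ diffeomorphism of $[0,M]$; and the dilations $f\mapsto f(\alpha\,\cdot)$, uniformly in $\alpha\in[0,1]$. For $\X=\C^1$ or $\B$, we also have
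\begin{equation}\label{eq:prod}
\|fh\|_\X\le C\big(\|f\|_\infty\|h\|_\X+\|f\|_\X\|h\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
The claims are clear for $\C^1$. On $W_r$, multiplications and compositions are bounded by interpolation between $r=0$ and $r=3$. The norm $\|f\|_r$ is equivalent to $\|f\|_{L^2}+|f|_r$, where $|f|_r$ is the usual top-order seminorm. For dilations, use $|f(\alpha\,\cdot)|_r\le\alpha^{r-1/2}|f|_r$ and $\|f(\alpha\,\cdot)\|_{L^2}\le\sqrt M\|f\|_\infty$.

By interpolation, the equivalence of norms is uniform for $r\in[1/2,3/4]$. Hence $\|f\|_\B$ is uniformly equivalent to
\[
\|f\|_\infty+\Big(\iint\frac{|f(x)-f(x')|^2}{|x-x'|^{1+2\sigma}}\,\dif x\,\dif x'\Big)^{1/2},
\]
and all the claims for $\B$ can be read from this expression. The Leibniz and chain rules extend them to $\X^+$.
\end{proof}

For a continuous path $y:[0,T]\to[0,\bar S]$, let $\phi^y_{u,t}$ be the flow of $\dot x=g(y_t,x)$ from time $u$ to time $t$, in either time direction. Put $P^y_{u,t}f=f\circ\phi^y_{u,t}$. The maps $\phi^y_{u,t}$ are diffeomorphisms of $[0,M]$ fixing $0$, and they are bounded in $\C^3$ uniformly in $y,u,t$. We omit the superscript when $y=S$.

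\begin{lemma}[Propagation of (P) and (R)]\label{lem:prop}
Under {\rm(P)}, $\xi_t\ge C^{-1}\dif x$ for $t\le T$. For every test space $\Y$, every $h\in\C^2$ with $h(0)=0$ and every smooth $f$,
\begin{equation}\label{eq:ibp}
\sup_{t\le T}|\xi_t(hf')|\le C\|h\|_{\C^2}\|f\|_\Y .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:det},
\begin{equation}\label{eq:duh}
\tfrac{\dif}{\dif u}\,\xi_u(P_{u,t}f)=\xi_u(B_{S_u}P_{u,t}f).
\end{equation}
If $f\ge0$, the right-hand side is at least $-(\|b\|_\infty+D)\xi_u(P_{u,t}f)$. This gives the first claim.

Inequality \eqref{eq:ibp} is obvious when $r_*=3/2$, so assume (R). Put $\Theta f=xf'$ and
\[
[\mu]=\|\mu\|_{TV}+\sup\{|\mu(\Theta f)|: f\in\C^1,\ \|f\|_\infty\le1\}.
\]
An integration by parts gives $[\xi_0]<\infty$. For $m\in\C^1$ and $\phi=\phi_{u,t}$, we have
\[
m\,\Theta f=\Theta(mf)-f\,\Theta m,\qquad(\Theta f)(\alpha\,\cdot)=\Theta(f(\alpha\,\cdot)),\qquad(\Theta f)\circ\phi=\frac{\phi}{x\phi'}\,\Theta(f\circ\phi),
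\]
and $\phi/(x\phi')$ is bounded in $\C^1$. The adjoints of $B_s$ and $P_{u,t}$ are therefore uniformly bounded for $[\,\cdot\,]$. Integrating and iterating \eqref{eq:duh} writes $\xi_t$ as a series whose $j$-th term has norm at most $C(Ct)^j/j!$. Thus $\sup_t[\xi_t]<\infty$. To conclude, write $hf'=m\,\Theta f$ with $m=h/x\in\C^1$, and use the first identity again.
\end{proof}

\subsection{Martingale properties and mild formulation}\label{sec:mart}

For a path $y$ as above, define
\[
\widetilde L^y_t=\int_0^1\partial_sL_{S_t+\theta(y_t-S_t)}\,\dif\theta,\qquad \widetilde g^y_t=\int_0^1\partial_sg(S_t+\theta(y_t-S_t),\cdot)\,\dif\theta,
\]
so that $L_{y_t}-L_{S_t}=(y_t-S_t)\widetilde L^y_t$. Given a forcing $(Z_t,z_t)_{t\le T}$, consider the linear system
\begin{equation}\label{eq:lin}
\begin{cases}
\mu_t(f)=Z_t(P^y_{0,t}f)+\int_0^t\big[\mu_u(B_{y_u}P^y_{u,t}f)+q_u\,\xi_u(\widetilde L^y_uP^y_{u,t}f)\big]\dif u,\\[2pt]
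q_t=z_t-\int_0^t\big[Dq_u+\chi\,\mu_u(g(y_u,\cdot))+\chi\,q_u\,\xi_u(\widetilde g^y_u)\big]\dif u .
\end{cases}
\end{equation}
For paths we write $\|(\mu,q)\|_{T,\Y}=\sup_{t\le T}(\|\mu_t\|_{\Y^*}+|q_t|)$.

\begin{lemma}[Linear system]\label{lem:lin}
Let $\Y$ be a test space, and let $(Z,z)$ be bounded and weakly measurable in $\Y^*\times\RR$. Then \eqref{eq:lin} has a unique bounded solution $\Gamma^y(Z,z)$. It is linear in $(Z,z)$, and
\[
\|\Gamma^y(Z,z)\|_{T,\Y}\le C\|(Z,z)\|_{T,\Y}
\]
with $C$ independent of $y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:op}, and \eqref{eq:ibp} with $h=\widetilde g^y_u$, extended to $f\in\Y$ by density. The integrands in \eqref{eq:lin} then have norm at most $C(\|\mu_u\|_{\Y^*}+|q_u|)$. Picard iteration and the Gronwall lemma conclude.
\end{proof}

The Picard iterates do not depend on $\Y$, so neither does the solution. Put $\widehat G_t(f)=\int_0^t\dif G_u(P_{u,0}f)$. This Gaussian martingale has covariance density $c_t(P_{t,0}f,P_{t,0}h)$. By \eqref{eq:basis} and the Doob inequality, it is continuous in $W_r^*$ for all $r>1/2$. The \emph{mild solution} of \eqref{eq:lim} is
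\begin{equation}\label{eq:mild}
\etab[\mu]=\Gamma^S(\mu+\widehat G,0).
\end{equation}
For paths in $W_2^*$, as in \cite{CF}, one passes between \eqref{eq:lim} and \eqref{eq:mild} by using the test functions $P_{u,0}f$. If $\mu\in W^*_{r'}$ with $r_*<r'<r$, then $\etab[\mu]$ is weakly continuous and bounded in $\HH_{r'}$, so it is continuous in $\HH_r$. By density, it is continuous in $\HH_r$ for every $\mu\in W_r^*$.

Let $M^n$ be the compensated sum of the jumps of $\eta^n$. The jumps of $M^n(f)$ are $n^{-1/2}\Delta_\alpha f(x)$ at a division and $-n^{-1/2}f(x)$ at a removal. Its bracket density $c^n_t$ is given by \eqref{eq:cov} with $(S^n,\nub^n)$ in place of $(S,\xi)$; see \cite{CaF}. For $y=S$ or $y=S^n$, define the martingale
\[
M^{n,y}_t(f)=\int_0^t\dif M^n_u(P^y_{u,0}f).
\]
For each realization, $M_t^{n,y}$ is a finite signed measure. We compare $\etab^n$ with \eqref{eq:mild} through the intermediate process
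\[
\widehat\eta^n=\Gamma^S(\eta_0^n+M^{n,S},0).
\]

\begin{lemma}[Semi-martingale decomposition]\label{lem:dec}
We have $\etab^n=\Gamma^{S^n}(\eta_0^n+M^{n,S^n},0)$. Moreover, for each test space $\X\in\{\C^1,\B\}$,
\begin{equation}\label{eq:nonlin}
\|\etab^n-\widehat\eta^n\|_{T,\X^+}\le Cn^{-1/2}\,\|\etab^n\|_{T,\X}\,\sup_{t\le T}|R^n_t| .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_u=P^y_{u,0}f$, so that $\partial_uF_u=-g(y_u,\cdot)F_u'$. Subtracting \eqref{eq:det} from the evolution of $\nub^n$ gives
\begin{align*}
\dif\,\eta^n_u(F_u)&=\big[\eta^n_u(B_{S^n_u}F_u)+R^n_u\,\xi_u(\widetilde L_u^{S^n}F_u)\big]\dif u+\dif M^n_u(F_u)&&\text{if }y=S^n,\\
\dif\,\eta^n_u(F_u)&=\big[\eta^n_u(B_{S_u}F_u)+R^n_u\,\nub^n_u(\widetilde L_u^{S^n}F_u)\big]\dif u+\dif M^n_u(F_u)&&\text{if }y=S.
\end{align*}
These identities hold path by path, for all $f\in\C^1$ simultaneously. After integrating them over $[0,t]$, we may therefore replace $f$ by the random function $P^y_{0,t}f$. In the same way,
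\[
\dot R^n+DR^n=-\chi\,\eta^n(g(S^n,\cdot))-\chi R^n\xi(\widetilde g^{S^n})=-\chi\,\eta^n(g(S,\cdot))-\chi R^n\nub^n(\widetilde g^{S^n}).
\]
The first form of each identity proves the first claim. The second forms give $\etab^n-\widehat\eta^n=\Gamma^S(Z,z)$, with $Z_t(f)=\int_0^t\mathcal R_u(P_{u,0}f)\dif u$ and $z_t=-\chi\int_0^t\mathcal R_u(\mathrm{id})\dif u$, where
\[
\mathcal R_u(F)=R^n_u\Big[(\nub^n_u-\xi_u)(\widetilde L_u^{S^n}F)+\xi_u\big((\widetilde L_u^{S^n}-\widetilde L_u^{S})F\big)\Big].
\]
Here we used $\Delta_\alpha\mathrm{id}=0$. Finally, $\|\widetilde L_u^{S^n}F\|_\X\le C\|F\|_{\X^+}$ and $\|(\widetilde L_u^{S^n}-\widetilde L_u^{S})F\|_\infty\le C|S^n_u-S_u|\,\|F\|_{\C^1}$. Lemma \ref{lem:lin} yields \eqref{eq:nonlin}.
\end{proof}

\subsection{Preliminary estimates}

We use the Burkholder--Rosenthal inequality (see \cite{Hit} for the constant). If a martingale $U$ starts from $0$ and has jumps bounded by $a$, then for $q\ge2$,
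\begin{equation}\label{eq:BR}
\big\|\sup_{t\le T}|U_t|\big\|_{L^q}\le Cq\,\big(\|\langle U\rangle_T\|_{L^{q/2}}^{1/2}+a\big).
\end{equation}

\begin{lemma}[Uniform moments]\label{lem:mom}
Let $\Y$ be a test space and $A=1+\|\eta_0^n\|_{\Y^*}$. For $y\in\{S,S^n\}$ and $k\ge1$, each of the variables
\[
\sup_{t\le T}\nub^n_t(1),\qquad\sup_{t\le T}|M^{n,y}_t(e_k)|,\qquad\sup_{t\le T}\|M^{n,y}_t\|_{-\sigma},\qquad\|\etab^n\|_{T,\Y},\qquad\|\widehat\eta^n\|_{T,\Y}
\]
has $L^{2p}$ norm $\lesssim A$.
\end{lemma}

\begin{proof}
The population size on $[0,T]$ is dominated by the value at time $T$ of a Yule process, that is, by a sum of $n\nub^n_0(1)\le CnA$ geometric variables. Each of them has $L^{2p}$ norm at most $Cp$, which gives the first bound. The second follows from \eqref{eq:BR}, because $\|P^y_{u,0}e_k\|_\infty\le C$. The third follows from the Minkowski inequality and $\sum_kk^{-2\sigma}\le Cp$. The last two follow from Lemmas \ref{lem:lin} and \ref{lem:dec}, since $\|\cdot\|_{\Y^*}\le C\|\cdot\|_{-\sigma}$.
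\end{proof}

\subsection{Gaussian couplings of jump martingales}\label{sec:coupling}

The two propositions of this section do not refer to the chemostat. Fix $a\ge1$ and an integer $K\le\sqrt n$. Let $\Pi$ be a point process on $[0,T]\times[-a,a]^K$ whose compensator, in some filtration, is $n\Lambda_t(\dif v)\dif t$. Put
\[
\sM_t=\frac1{\sqrt n}\int_0^t\!\!\int v\,\big(\Pi(\dif u,\dif v)-n\Lambda_u(\dif v)\dif u\big),\qquad\Sigma^n_t=\int v\otimes v\,\Lambda_t(\dif v).
\]
Let $\sG_t=\int_0^t\Sigma_u^{1/2}\dif \mathsf W_u$, where $\mathsf W$ is a Brownian motion in $\RR^K$ and the deterministic covariance matrices $\Sigma_t$ have entries bounded by $a^3$. Constants may depend on $a$ and $T$, but not on $K$.

\begin{proposition}[Elliptic coupling]\label{prop:A}
Let $\beta\in\{1,2\}$ and $K^\beta\le\sqrt n$. Assume that $\Sigma_t\ge a^{-1}I$, and that a random variable $Y\ge1$ satisfies, for all $t,j,k$,
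\[
\Lambda_t(\RR^K)\le Y,\qquad|\Sigma^n_t(j,k)-\Sigma_t(j,k)|\le Y\,(j\vee k)^{\beta/2}\,n^{-1/2}.
\]
Then there is a coupling such that, for all $k\le K$,
\[
\big\|\sup_{t\le T}|\sM^k_t-\sG^k_t|\big\|_{L^p}\lesssim\|Y\|_{L^p}\,k^\beta\,n^{-1/2}.
\]
\end{proposition}

\begin{proposition}[Degenerate coupling]\label{prop:B}
Assume that $\Lambda$ is deterministic, $\Lambda_t(\RR^K)\le a$ and $\Sigma=\Sigma^n$. Then there is a coupling such that, for all $k\le K$,
\[
\big\|\sup_{t\le T}|\sM^k_t-\sG^k_t|\big\|_{L^p}\lesssim k^{1/2}\,n^{-1/4}.
\]
\end{proposition}

Both proofs use the next lemma and the two devices that follow it.

\begin{lemma}[Coupling along an interpolation]\label{lem:sup}
Let $(X_\tau,V_\tau)_{0\le\tau\le\tau_1}$ be a measurable process in $\RR^d\times\RR^d$ with $\int_0^{\tau_1}\EE|V_\tau|^{3/2}\dif\tau<\infty$. Assume that for all $\varphi\in\C_c^\infty(\RR^d)$ and all $\tau$,
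\begin{equation}\label{eq:vel}
\EE\varphi(X_\tau)-\EE\varphi(X_0)=\int_0^\tau\EE[\nabla\varphi(X_u)\cdot V_u]\,\dif u .
\end{equation}
Then there is a coupling $(X',X'')$ of $X_0$ and $X_{\tau_1}$ such that, for every coordinate $i$,
\[
\|X''_i-X'_i\|_{L^p}\le\int_0^{\tau_1}\|V_{\tau,i}\|_{L^p}\,\dif\tau .
\]
\end{lemma}

\begin{proof}
The laws of $X_\tau$ form a weakly continuous solution of the continuity equation with velocity field $v_\tau(x)=\EE[V_\tau\mid X_\tau=x]$, and this field has a finite moment of order $3/2$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $\gamma$ such that $\dot\gamma_\tau=v_\tau(\gamma_\tau)$ and $\gamma_\tau$ has the law of $X_\tau$ for each $\tau$. Take $(X',X'')=(\gamma_0,\gamma_{\tau_1})$ and apply the Minkowski and Jensen inequalities.
\end{proof}

\subsubsection*{Gaussian shifts}
Let $\N$ be an isonormal Gaussian process on a Hilbert space, and let the random vector $X$ be an affine function of $\N$. We say that $u$ \emph{produces} $h$ if shifting $\N$ by $u$ translates $X$ by $h$. Let $\mathcal E_m(u)$ be the sum of the Wiener chaoses of order at least $m$ of $\exp(\N(u)-|u|^2/2)$. If $u$ produces $h$, the Cameron--Martin formula and its derivatives give, for $\psi\in\C_c^\infty$,
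\begin{equation}\label{eq:CM}
\begin{gathered}
\EE[\nabla\psi(X)\cdot h]=\EE[\psi(X)\N(u)],\\
\EE\Big[\psi(X+h)-\sum_{i<m}\frac1{i!}\nabla^i\psi(X)[h^{\otimes i}]\Big]=\EE[\psi(X)\,\mathcal E_m(u)] .
\end{gathered}
\end{equation}
By hypercontractivity, the $i$-th chaos has $L^p$ norm at most $(\sqrt p\,|u|)^i/\sqrt{i!}$. Hence
\begin{equation}\label{eq:hyper}
\|\mathcal E_m(u)\|_{L^p}\le C(\sqrt p\,|u|)^m\qquad\text{if }p|u|^2\le1 .
\end{equation}
We use these facts conditionally on variables independent of $\N$. We also write
\[
\mathcal T\varphi(x;h)=\varphi(x+h)-\varphi(x)-\nabla\varphi(x)\cdot h-\tfrac12\nabla^2\varphi(x)[h,h].
\]

\subsubsection*{Grid and auxiliary noise}
Let $N\in[n,2n)$ be a power of $2$, and let $t_i=iT/N$ for $1\le i\le N$. We identify a path with its values on this grid, which form a vector of $\RR^{N\times K}$. A jump $v$ at time $\tau$ corresponds to $J_\tau v=(\mathbf 1_{t_i>\tau}\,v_k)_{i,k}$. Given numbers $\delta_k>0$, put
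\[
\zeta_{i,k}=\delta_k\sum_{I\ni i}\gamma_{I,k},
\]
where $I$ ranges over the dyadic subintervals of $\{1,\dots,N\}$ and the $\gamma_{I,k}$ are independent standard Gaussian variables. Then $\|\max_i|\zeta_{i,k}|\|_{L^p}\lesssim\delta_k$.

Every subinterval of $\{1,\dots,N\}$ is a disjoint union of at most $Cp$ dyadic intervals. Let $w_1,\dots,w_K$ be $[0,1]$-valued functions whose superlevel sets are intervals. Writing $w_k=\int_0^1\mathbf 1_{w_k>\theta}\,\dif\theta$, we see that $(w_k(t_i)v_k)_{i,k}$ is produced by a shift $u$ of $(\gamma_{I,k})$ with
\begin{equation}\label{eq:noise}
|u|^2\le Cp\sum_kv_k^2/\delta_k^2 .
\end{equation}
We take the shift of minimal norm, which is linear in the vector produced.

Take $\zeta$ independent of $(\sM,\sG)$. It is enough to couple the vectors $\sM+\zeta$ and $\sG+\zeta$, with $\delta_k$ and the error in each coordinate $(i,k)$ of the required order. Indeed, such a coupling extends to the whole processes through regular conditional laws, and the maximum over $i$ costs a constant factor in $L^p$. By \eqref{eq:BR}, the oscillations of $\sM^k$ and $\sG^k$ between grid points have $L^p$ norm $\lesssim\|Y\|_{L^p}n^{-1/2}$, where $Y=a$ in the case of Proposition \ref{prop:B}.

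\begin{proof}[Proof of Proposition \ref{prop:A}]
Choose $m$ with $n/p^3\le2^m<2n/p^3$, and let $\delta_k^2=p\,k^\beta2^{-m}$. Then $\delta_k\lesssim k^\beta n^{-1/2}$ and $K^\beta\le2^m$.

\smallskip\noindent\emph{Step 1: Interpolation.}
Take $\mathsf W$ and $\zeta$ independent of each other and of the filtration of $\sM$. Put
\[
X_\tau=\int_0^\tau J_u\,\dif\sM_u+\int_\tau^TJ_u\,\dif\sG_u+\zeta ,
\]
so that $X_0=\sG+\zeta$ and $X_T=\sM+\zeta$. Apply the It\^o formula to the first integral and to the function $(\tau,x)\mapsto\EE\varphi(x+\int_\tau^TJ_u\dif\sG_u+\zeta)$. With $(\mathbf e_k)$ the canonical basis of $\RR^K$, this gives
\begin{multline}\label{eq:lind}
\frac{\dif}{\dif\tau}\EE\varphi(X_\tau)=n\,\EE\int\mathcal T\varphi\Big(X_\tau;\frac{J_\tau v}{\sqrt n}\Big)\Lambda_\tau(\dif v)\\
+\frac12\,\EE\sum_{j,k}(\Sigma^n_\tau-\Sigma_\tau)(j,k)\,\nabla^2\varphi(X_\tau)[J_\tau\mathbf e_j,J_\tau\mathbf e_k].
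\end{multline}

\smallskip\noindent\emph{Step 2: Spreading a jump over the future.}
Fix $\tau$, and let $\N$ be the isonormal process formed by $(\dif\mathsf W_t)_{t>\tau}$ and $(\gamma_{I,k})$. Define the profiles $w_k^{-1}=0$, $w_k^{m+1}(t)=\mathbf 1_{t>\tau}$ and
\[
w^l_k(t)=\mathbf 1_{k^\beta\le2^l}\,\min\big(1,\,2^lk^{-\beta}(t-\tau)_+\big)\qquad(0\le l\le m).
\]
Put $J^lv=(w^l_k(t_i)v_k)_{i,k}$. Thus $J^{-1}=0$ and $J^{m+1}=J_\tau$.

For $l\le m$, the vector $J^lv$ is produced by giving $\mathsf W$ the drift $\Sigma_t^{-1/2}(\dot w^l_k(t)v_k)_k$ on $[\tau,T]$. Call this shift $U^lv$. To produce $J^{m+1}v$, add to $U^mv$ the shift \eqref{eq:noise} for the profiles $w^{m+1}_k-w^m_k$, and call the sum $U^{m+1}v$. By ellipticity and the choice of $\delta_k$, for all $l\le m+1$,
\begin{equation}\label{eq:cost}
|U^lv|^2\le C\,2^l\sum_{k^\beta\le2^l}k^{-\beta}v_k^2\le Cp\,2^l\max_{k^\beta\le2^l}v_k^2 .
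\end{equation}
Extend $J^\theta$ and $U^\theta$ to $\theta\in[-1,m+1]$ by linear interpolation, and write $\dot J^\theta=\partial_\theta J^\theta$.

\smallskip\noindent\emph{Step 3: The velocity.}
Along any path $h_\theta$,
\[
\partial_\theta\,\mathcal T\varphi(x;h_\theta)=\big[\nabla\varphi(x+h_\theta)-\nabla\varphi(x)-\nabla^2\varphi(x)h_\theta\big]\cdot\partial_\theta h_\theta .
\]
Write each term of \eqref{eq:lind} as the integral of its derivative along $\theta\mapsto J^\theta$, using the symmetry of $\Sigma^n_\tau-\Sigma_\tau$ for the second one. Then apply \eqref{eq:CM} to the components of $\nabla\varphi$. We obtain \eqref{eq:vel} with
\[
V_\tau=\int_{-1}^{m+1}\Big\{\sqrt n\int\mathcal E_2\Big(\frac{U^\theta v}{\sqrt n}\Big)\,\dot J^\theta v\;\Lambda_\tau(\dif v)+\sum_{j,k}(\Sigma^n_\tau-\Sigma_\tau)(j,k)\,\N(U^\theta\mathbf e_j)\,\dot J^\theta\mathbf e_k\Big\}\dif\theta .
\]

\smallskip\noindent\emph{Step 4: Estimate of one coordinate.}
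Fix $(i,k)$ and $\theta\in(l-1,l)$, where $0\le l\le m+1$. The coordinate $(i,k)$ of the expression in braces is the product of $\omega(\tau)=w_k^l(t_i)-w_k^{l-1}(t_i)$ and
\begin{equation}\label{eq:coord}
\sqrt n\int v_k\,\mathcal E_2\Big(\frac{U^\theta v}{\sqrt n}\Big)\Lambda_\tau(\dif v)+\N\big(U^\theta(\Sigma^n_\tau-\Sigma_\tau)\mathbf e_k\big).
\end{equation}
If $k^\beta>2^l$ then $\omega=0$, so assume $k^\beta\le2^l$. We claim that
\begin{equation}\label{eq:local}
\int_0^T|\omega(\tau)|\,\dif\tau\le Ck^\beta2^{-l}.
\end{equation}
Note that $|\omega|\le1$. If $k^\beta\le2^{l-1}$, then $\omega$ vanishes unless $0<t_i-\tau<k^\beta2^{1-l}$. Otherwise $T\le2Tk^\beta2^{-l}$. This proves \eqref{eq:local}.

By \eqref{eq:cost}, $p|U^\theta v|^2/n\le C/p\le1$ for $v\in[-a,a]^K$. By \eqref{eq:hyper} and the conditional Minkowski inequality, the first term of \eqref{eq:coord} therefore has $L^p$ norm $\lesssim\|Y\|_{L^p}2^ln^{-1/2}$. The second term is conditionally Gaussian. By \eqref{eq:cost}, its conditional standard deviation is at most
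\[
C\sqrt{p\,2^l}\,\max_{j^\beta\le2^l}|(\Sigma^n_\tau-\Sigma_\tau)(j,k)|\le C\sqrt p\;Y\,2^ln^{-1/2},
\]
so it satisfies the same $L^p$ bound.

The factor $2^l$ cancels against \eqref{eq:local}, and there are $O(p)$ values of $l$. Hence
\[
\int_0^T\|(V_\tau)_{i,k}\|_{L^p}\,\dif\tau\lesssim\|Y\|_{L^p}\,k^\beta n^{-1/2},
\]
and Lemma \ref{lem:sup} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Take $\delta_k=k^{1/2}n^{-1/4}$, and let $\N$ be formed by the $\gamma_{I,k}$ alone. For $z=(t,v)$, write $J_z=J_tv$ and $\Lambda(\dif z)=\Lambda_t(\dif v)\dif t$. By \eqref{eq:noise}, $J_z$ is produced by a shift $u_z$ with $|u_z|\lesssim n^{1/4}$.

Realize $\sG$ as $\int J_z\,\mathsf B(\dif z)$, where $\mathsf B$ is a white noise of intensity $\Lambda$. Let $\sM^\theta$ be defined as $\sM$ from a Poisson process of intensity $\theta n\Lambda$. With independent terms, put
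\[
X_\theta=\sM^\theta+\sqrt{1-\theta}\,\sG+\zeta\qquad(0\le\theta\le1).
\]
Then $\frac{\dif}{\dif\theta}\EE\varphi(X_\theta)=n\int\EE\,\mathcal T\varphi(X_\theta;J_z/\sqrt n)\,\Lambda(\dif z)$. We split
\[
\mathcal T\varphi(x;h)=\frac16\nabla^3\varphi(x)[h^{\otimes3}]+\int_0^1\Big[\nabla\varphi(x+sh)-\sum_{i<3}\frac{s^i}{i!}\nabla^{i+1}\varphi(x)[h^{\otimes i}]\Big]\cdot h\,\dif s .
\]
For the cubic term, we integrate by parts once in $\N$ and once in $\mathsf B$:
\begin{align*}
\int\EE\,\nabla^3\varphi(X_\theta)[J_z^{\otimes3}]\,\Lambda(\dif z)&=\int\EE\big[\nabla^2\varphi(X_\theta)[J_z,J_z]\,\N(u_z)\big]\Lambda(\dif z)\\
&=\frac1{\sqrt{1-\theta}}\,\EE\Big[\nabla\varphi(X_\theta)\cdot\int\N(u_z)J_z\,\mathsf B(\dif z)\Big].
\end{align*}
For the other term we use \eqref{eq:CM}. Thus \eqref{eq:vel} holds with
\[
V_\theta=\frac1{6\sqrt{n(1-\theta)}}\int\N(u_z)J_z\,\mathsf B(\dif z)+\sqrt n\int\!\!\int_0^1\mathcal E_3\Big(\frac{su_z}{\sqrt n}\Big)J_z\,\dif s\,\Lambda(\dif z).
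\]
The first integral is Gaussian given $\N$, and each of its coordinates has $L^p$ norm $\lesssim n^{1/4}$. By \eqref{eq:hyper}, each coordinate of the second integral has $L^p$ norm $\lesssim n^{-3/4}$. So $\|(V_\theta)_{i,k}\|_{L^p}\lesssim n^{-1/4}(1-\theta)^{-1/2}$, and Lemma \ref{lem:sup} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate} and Corollary \ref{cor}}

If $r_*=3/2$, let $\X=\C^1$ and $\beta=2$. If $r_*=1/2$, let $\X=\B$ and $\beta=1$. In both cases $1+\|\eta_0^n\|_{\X^*}\le CA_n$, and $\|e_k\|_\X\le Ck^{\beta/2}$ for $k\le n$. Put
\[
d_n=n^{-1/2}\|\etab^n\|_{T,\C^1},\qquad\varepsilon_k=\big\|\sup_{t\le T}|M^{n,S}_t(e_k)-\widehat G_t(e_k)|\big\|_{L^p}.
\]

\begin{lemma}[Coupling of the martingale part]\label{lem:coup}\
\begin{enumerate}
\item The population process and $\widehat G$ can be coupled so that $\varepsilon_k\lesssim k^{1/2}(n^{-1/2}+\|d_n\|_{L^p})^{1/2}$ for $k\le\sqrt n$.
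\item Under {\rm(P)}, they can be coupled so that $\varepsilon_k\lesssim A_nk^\beta n^{-1/2}$ for $k^\beta\le\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_k=P_{t,0}e_k$. The martingale $(M^{n,S}(e_k))_{k\le K}$ has the form studied in Section \ref{sec:coupling}, with marks $v_k=\Delta_\alpha F_k(x)$ or $v_k=-F_k(x)$. These marks are bounded by \eqref{eq:basis}. Moreover
\[
\Lambda_t(\RR^K)\le C\nub^n_t(1),\qquad\Sigma^n_t(j,k)=c^n_t(F_j,F_k),\qquad\Sigma_t(j,k)=c_t(F_j,F_k).
\]
As before, a coupling of these $K$ coordinates extends to the whole processes.

(2) By \eqref{eq:cov} and Lemma \ref{lem:prop}, $c_t(P_{t,0}f,P_{t,0}f)\ge D\,\xi_t((P_{t,0}f)^2)\ge C^{-1}\|f\|_{L^2}^2$. Hence $\Sigma_t\ge C^{-1}I$. By Lemma \ref{lem:op}, and in particular \eqref{eq:prod},
\[
\sqrt n\,|(c^n_t-c_t)(F_j,F_k)|\le C\|\eta^n_t\|_{\X^*}\big(\|e_j\|_\X+\|e_k\|_\X\big)+C|R^n_t| .
\]
Proposition \ref{prop:A} thus applies with $Y=C(1+\|\etab^n\|_{T,\X})$, and $\|Y\|_{L^p}\lesssim A_n$ by Lemma \ref{lem:mom}.

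(1) We first make the intensity deterministic by a quantile coupling of the jumps, in the manner of Tanaka \cite{Tan}. For a finite measure $m$ on $[0,M]$ and $0<u\le m(1)$, let $x_m(u)=\inf\{x:m([0,x])\ge u\}$.

Drive the divisions by a Poisson measure of intensity $n\,\dif t\,\dif u\,Q(\dif\alpha)$. With $m=b(S^n_t,\cdot)\nub^n_{t-}$, an atom $(t,u,\alpha)$ such that $u\le m(1)$ makes a bacterium of mass $x_m(u)$ divide in proportion $\alpha$. Drive the removals in the same way by an independent Poisson measure, with $m=D\nub^n_{t-}$. This constructs the population process. Let $\sM$ be the martingale obtained from the same atoms and the same mark functions when $m$ is replaced by $m'=b(S_t,\cdot)\xi_t$, respectively $m'=D\xi_t$. Proposition \ref{prop:B} couples $\sM$ with $\widehat G$.

A mark function $F=\Delta_\alpha F_k$ or $F=-F_k$ satisfies $|F(x)-F(x')|^2\le Ck|x-x'|$. Therefore
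\begin{multline*}
\int_0^\infty\big|F(x_m(u))\mathbf 1_{u\le m(1)}-F(x_{m'}(u))\mathbf 1_{u\le m'(1)}\big|^2\dif u\\
\le Ck\int_0^M|(m-m')([0,x])|\,\dif x+C|(m-m')(1)|\le Ck\,\|m-m'\|_{(\C^1)^*}\le Ck\,d_n .
\end{multline*}
So $\langle M^{n,S}(e_k)-\sM^k\rangle_T\le Ck\,d_n$, and \eqref{eq:BR} concludes.
\end{proof}

We shall use the following elementary bound, valid for $\gamma>0$, $r>1/2$ and $1\le K\le n$:
\begin{equation}\label{eq:sum}
\Big(\sum_kk^{-2r}\min\big(1,(k/K)^{2\gamma}\big)\Big)^{1/2}\lesssim K^{-\min(r-1/2,\,\gamma)}.
\end{equation}

\subsubsection*{Step 1: The coupling error}
Since $\widehat\eta^n-\etab[\eta_0^n]=\Gamma^S(M^{n,S}-\widehat G,0)$, Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:E1}
\EE\|\widehat\eta^n-\etab[\eta_0^n]\|_{T,W_r}\le C\Big(\sum_kk^{-2r}\varepsilon_k^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{lem:mom}, $\varepsilon_k\lesssim A_n$ for all $k$ in any coupling, and $\|d_n\|_{L^p}\lesssim A_nn^{-1/2}$.

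If $\kappa=1/2$, use Lemma \ref{lem:coup}(1) and \eqref{eq:sum} with $(\gamma,K)=(1/2,\sqrt n)$. The exponent of $1/n$ obtained is $\frac12\min(r-\frac12,\frac12)\ge\rho$.

If $\kappa=1$, use Lemma \ref{lem:coup}(2) and $(\gamma,K)=(\beta,n^{1/(2\beta)})$. The exponent is $\frac12\min((r-\frac12)/\beta,1)$. It equals $\rho$ when $\beta=1$. It is at least $\rho$ when $\beta=2$, because $(r-\frac12)/2\ge r-\frac32$ for $r\le\frac52$.

In all cases, \eqref{eq:E1} is $\lesssim A_nn^{-\rho}$.

\subsubsection*{Step 2: The linearization error}
Let $E=\etab^n-\widehat\eta^n$. By Lemma \ref{lem:mom} and \eqref{eq:nonlin},
\[
\EE\|E\|_{T,\X}\lesssim A_n,\qquad\EE\|E\|_{T,\X^+}\lesssim A_n^2\,n^{-1/2}.
\]
Let $K=\sqrt n$. From \eqref{eq:basis}, the Cauchy--Schwarz inequality, the bound $\|f'\|_\sigma\le C\|f\|_{\sigma+1}$ and $K^{\sigma}\le CK^{1/2}$, we get
\[
\|f-\pi_Kf\|_\X\lesssim K^{r_*-r}\|f\|_r,\qquad\|\pi_Kf\|_{\X^+}\lesssim K^{(r_*+1-r)_+}\|f\|_r .
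\]
Testing $E$ separately against $f-\pi_Kf$ and $\pi_Kf$ yields
\[
\EE\|E\|_{T,W_r}\lesssim A_n^2\,K^{-\min(r-r_*,1)}\le A_n^2\,n^{-\rho}.
\]
Together with Step 1, this proves Theorem \ref{th:rate}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\EE\,\eta_0^n(e_k)^2\le C$, hence $\EE A_n^2\le Cp$. Conditioning on the initial population, Theorem \ref{th:rate} gives $\W_r(\etab^n,\etab[\eta_0^n])\lesssim n^{-\rho}$.

By \cite[Theorem 3]{KMT} and the quantile transformation, $\eta_0^n$ and $\eta_0$ can be coupled so that the uniform distance between their distribution functions has $L^2$ norm at most $Cpn^{-1/2}$. Then $\|\eta_0^n(e_k)-\eta_0(e_k)\|_{L^2}\lesssim\min(1,kn^{-1/2})$. By \eqref{eq:sum}, $\EE\|\eta_0^n-\eta_0\|_{-r}\lesssim n^{-\rho}$, and Lemma \ref{lem:lin} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{th:clt}}

By the Skorokhod representation theorem and conditioning, we may assume that the $\eta_0^n$ are deterministic and converge to $\eta_0$ in $W_r^*$. Then $\|\etab[\eta_0^n]-\etab[\eta_0]\|_{T,W_r}\to0$ by Lemma \ref{lem:lin}. It remains to show that the two errors of the previous proof tend to $0$, although $A_n$ may now be large.

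A function of the unit ball of $\C^1$ lies within $C\delta$, in the uniform norm, of a function whose $\C^3$ norm is at most $C\delta^{-2}$. Take $\delta=n^{-1/6}$ and apply Lemma \ref{lem:mom} with $\Y=W_r$. This gives $\|d_n\|_{L^{2p}}\lesssim n^{-1/6}$. Lemma \ref{lem:coup}(1) then provides a coupling with $\varepsilon_k\lesssim\min(1,k^{1/2}n^{-1/12})$, and \eqref{eq:E1} tends to $0$ by \eqref{eq:sum}.

We turn to $E=\etab^n-\widehat\eta^n$. Let $K=n^{1/20}$ and $\|f\|_r\le1$. By \eqref{eq:nonlin} with $\X=\C^1$, we have $\EE\|E\|_{T,\C^2}\lesssim n^{-1/6}$. Since $\|\pi_Kf\|_{\C^2}\le CK^2$, the contribution of $\pi_Kf$ tends to $0$ uniformly in $f$, and so does the substrate component.

For $f-\pi_Kf$, fix $\epsilon>0$, $r'\in(r_*,r)$ and $\mu\in W_{r'}^*$ with $\|\eta_0-\mu\|_{-r}<\epsilon$. Each of $\etab^n$ and $\widehat\eta^n$ has the form
\[
\Gamma^y(\eta_0^n-\mu,0)+\Gamma^y(\mu+M^{n,y},0),\qquad y\in\{S^n,S\}.
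\]
For large $n$, the first term has $\|\cdot\|_{T,W_r}$ norm at most $C\epsilon$. The second has expected $\|\cdot\|_{T,W_{r'}}$ norm $\lesssim1+\|\mu\|_{-r'}$, while $\|f-\pi_Kf\|_{r'}\le K^{r'-r}$. Hence $\limsup_n\EE\|E\|_{T,W_r}\le C\epsilon$, and $\epsilon$ is arbitrary.\qed

\section{A model without division}\label{sec:opt}

In this section $M=1$ and, except in Remark \ref{rem:reg}, $b=0$. Each bacterium is then still present at time $t$ with probability $e^{-Dt}$, independently of the others. The letter $c$ now denotes small positive constants.

\subsection{Proof of Theorem \ref{th:opt}}

For $a\in\{1/2,1\}$, let
\[
\mu_n^a=\sqrt n\,\Big(\frac1n\sum_{1\le i\le an}\delta_{i/n}-\mathbf 1_{[0,a]}\dif x\Big).
\]
We have $|\mu_n^a(f)|\le Cn^{-1/2}\|f\|_{BV}$ and $\|\mu_n^a\|_{TV}\le2\sqrt n$. The sum of $\mu_n^a(\psi)^2$ over the wavelets $\psi$ of level $j$ is therefore at most $C\min(4^j/n,2^j)$. It follows that $\|\mu_n^a\|_{-r}\to0$ for each $r>1/2$, and that $\|\mu_n^a\|_{-\sigma}\le C\sqrt p$. Since also $\|\delta_x\|_{-\sigma}\le C\sqrt p$, all the initial populations below satisfy $A_n\le C\sqrt{\log n}$.

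\subsubsection*{Step 1: The exponent $(r-r_*)/2$ and the threshold $r_*$}
Let $S_0>0$ and $g(s,x)=s\,h(x)$ with $h(x)=x(1-x)$. Place one bacterium at each point $i/n$, and $N_n$ more at $1/2$. We consider two cases.
\begin{itemize}
\item For $r_*=1/2$, take $N_n=\lfloor\sqrt n\rfloor$ and $\xi_0=\dif x$. Then (R) and (P) hold, and $\eta_0^n=\mu_n^1+N_nn^{-1/2}\delta_{1/2}$.
\item For $r_*=3/2$, take $N_n=n$ and $\xi_0=\dif x+\delta_{1/2}$. Then (P) holds, and $\eta_0^n=\mu_n^1$.
\end{itemize}
Let $x^n_t=\phi^{S^n}_{0,t}(1/2)$ and $x_t=\phi_{0,t}(1/2)$. The map $\phi^y_{0,t}$ is the flow of $h$ at time $\int_0^ty_u\dif u$. By Theorem \ref{th:clt}, $\sqrt n(x^n_t-x_t)$ therefore converges in law to the Gaussian variable $h(x_t)\int_0^tR_u\dif u$.

This variable is nondegenerate for some $t\le T$, which we fix. Otherwise $R$ would be deterministic, and so would $\eta(h)$, by the second line of \eqref{eq:lim} and because $S>0$. This is impossible, since $\eta(h)$ has the nonzero martingale part $G(h)$.

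Take a smooth $\psi\ge0$, supported in $[1,4]$ and equal to $1$ on $[2,3]$. Put $f_n=\psi(\sqrt n(\cdot-x_t))$, so that $\|f_n\|_r\le Cn^{(r-1/2)/2}$. Since $h\,\partial_x$ commutes with the flow, the process $(\eta,R)=\etab[\eta_0^n]$ satisfies
\[
\eta_t(f_n)=e^{-Dt}\eta_0^n(P_{0,t}f_n)+\int_0^te^{-D(t-u)}\dif G_u(P_{u,t}f_n)+\xi_t(hf_n')\int_0^tR_u\dif u .
\]
The mass started at $1/2$ does not contribute, because $f_n$ vanishes near $x_t$. The first term is $O(n^{-1/2})$, the second has variance $O(n^{-1/2})$, and $\xi_t(hf_n')=O(n^{-1/2})$ by integration by parts. Hence $\EE|\eta_t(f_n)|\to0$.

For the population process, let $\epsilon_i$ indicate that the bacterium started at $i/n$ is still present at time $t$. Let $N_n'$ be the number of additional bacteria still present, and let $F=P^{S^n}_{0,t}f_n$. Then
\[
\eta^n_t(f_n)=\frac{N_n'}{\sqrt n}f_n(x^n_t)+\frac1{\sqrt n}\sum_i(\epsilon_i-e^{-Dt})F(i/n)+e^{-Dt}\mu_n^1(F)+\sqrt n\,e^{-Dt}\!\int_0^1(F-P_{0,t}f_n)\,\dif x .
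\]
The function $F$ has variation at most $C$ and is supported in an interval of length $O(n^{-1/2})$. By the Hoeffding inequality, with probability tending to $1$, all sums of $\epsilon_i-e^{-Dt}$ over $O(\sqrt n)$ consecutive indices are at most $n^{1/3}$ in absolute value. On this event, Abel summation shows that the second term is $O(n^{-1/6})$. The third term is $O(n^{-1/2})$. A change of variables shows that the fourth is $O(\sup_u|S^n_u-S_u|)$, which tends to $0$ in probability.

Moreover, $N'_n/N_n\to e^{-Dt}$ in probability, and $f_n(x^n_t)=1$ with probability bounded below. For large $n$, we thus have
\begin{equation}\label{eq:low}
\mathbb P\big(\eta^n_t(f_n)\ge cN_n/\sqrt n\big)\ge c .
\end{equation}
The functional $\min(|\eta_t(f_n)|,N_n/\sqrt n)/\|f_n\|_r$ now gives
\[
\W_r(\etab^n,\etab[\eta_0^n])\ge c\,\frac{N_n}{\sqrt n}\,n^{-(r-1/2)/2}\ge c\,n^{-(r-r_*)/2}.
\]

We can also prove (2). If $r\le1/2$, then $\eta^n$ need not take values in $W_r^*$, which contains no Dirac mass. If $1/2<r\le3/2$, take $N_n=n$, so that $\eta_0^n\to0$ in $W_r^*$. The functions $f_n/\sqrt n$ are bounded in $W_r$ and tend to $0$ in $L^2$. They therefore tend to $0$ uniformly on the compact subsets of $W_r^*$. By \eqref{eq:low}, the sequence $(\eta^n_t)_n$ is not tight in $W_r^*$.

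\subsubsection*{Step 2: The exponent $1/4$ without {\rm(P)}}
Let $g=0$ and $\xi_0=\mathbf 1_{[0,1/2]}\dif x$, which satisfies (R). Place one bacterium at each point $i/n\le1/2$, and $N_n=\lfloor\sqrt n\rfloor$ bacteria at $1$. Take a smooth $f$ which vanishes on $[0,1/2]$ and satisfies $f(1)=1$.

For the Gaussian process, $G(f)=0$, so $\eta_T(f)$ equals the constant $a_n=e^{-DT}N_n/\sqrt n$. On the other hand, $\sqrt n\,\eta^n_T(f)$ is binomial with parameters $(N_n,e^{-DT})$. The functional $\min(1,|\eta_T(f)-a_n|)$ gives $\W_r\ge cn^{-1/4}$ for every $r$.

\subsubsection*{Step 3: The bound $n^{-1/2}\log n$}
Let $g=0$ and $\xi_0=\dif x$, and place one bacterium at each point $i/n$. Consider the Lipschitz functional
\[
\Phi(\eta)=\min\Big(1,\ \sup_{u\le t\le T}\big[(\eta_t+\sqrt n\,\xi_t)(1)-(\eta_u+\sqrt n\,\xi_u)(1)\big]\Big).
\]
The population size never increases, so $\Phi(\eta^n)=0$.

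For the Gaussian process, $\dif\eta_t(1)=-D\eta_t(1)\dif t+\dif G_t(1)$, and the variance rate of $G(1)$ is bounded below. Cut $[0,T]$ into intervals of length $\lambda p/n$, where $\lambda>0$ is fixed. With probability tending to $1$, the increment of $G(1)$ on one of them exceeds $c\sqrt\lambda\,pn^{-1/2}$, while the other terms vary by at most $C\lambda pn^{-1/2}$ on each of them. The constants $c$ and $C$ do not depend on $\lambda$. For small $\lambda$, we obtain $\W_r\ge c\,n^{-1/2}\log n$.

Assertion (1) follows from Step 1 if $r-r_*<\kappa$, and from Step 2 or Step 3 otherwise.\qed

\subsection{Discussion}

\begin{remark}[Regularity in the mass variable]\label{rem:reg}
\cite[Assumptions 1.1]{CF} require no regularity of $b$ in $x$, and the central limit theorem can fail for a Lipschitz rate. Let $g=0$ and $Q=\delta_{1/2}$. Let $b=b(x)$ be Lipschitz, zero on $[0,1/2]$ and equal to $|x-3/4|$ near $3/4$. Take $\xi_0=\delta_{3/4}$ and, for even $n$, place $n/2$ bacteria at each of the points $3/4\pm n^{-2/5}$. Then $\|\eta_0^n\|_{-2}\le Cn^{1/2-3/5}\to0$.

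The families are independent and have at most two members, so $\eta^n_t(1)$ has bounded variance. Its mean is $\sqrt n\,e^{-Dt}(1-\exp(-tn^{-2/5}))$, which tends to infinity for $t>0$. We have not tried to minimize the regularity in Assumptions \ref{hyp}.
\end{remark}

\begin{remark}[Remaining questions]
Theorem \ref{th:opt} shows that a logarithm is necessary when $\rho=1/2$, but its exact power is not determined here. Optimality is understood over all initial populations with $A_n\le C\sqrt{\log n}$, and Step 2 uses bacteria outside the support of $\xi_0$. We do not know whether {\rm(P)} is needed to reach the rate $n^{-1/2}$ for the independent initial masses of Corollary \ref{cor}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2nd edition, 2008.

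\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu. Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42 (2014).

\bibitem{Bol} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10 (1982).

\bibitem{Bon} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{BS} S. Bourguin and K. Spiliopoulos. Uniform-in-time quantitative fluctuations of large scale interacting particle systems. arXiv:2605.03057.

\bibitem{CaF} F. Campillo and C. Fritsch. Weak convergence of a mass-structured individual-based model. \emph{Appl. Math. Optim.} 72 (2015).

\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood. Higher-order Yurinskii coupling. arXiv:2611.41795.

\bibitem{CN} A. Cecchin and P. Nikolaev. Convergence rate for fluctuations of mean field interacting diffusion and application to 2D viscous vortex model and Coulomb potential. arXiv:2509.01266.

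\bibitem{Cie} Z. Ciesielski. A bounded orthonormal system of polygonals. \emph{Studia Math.} 31 (1968).

\bibitem{CF} B. Cloez and C. Fritsch. Gaussian approximations for chemostat models in finite and infinite dimensions. \emph{J. Math. Biol.} 75 (2017). Statements are numbered as in arXiv:1609.07951.

\bibitem{CF2} B. Cloez and C. Fritsch. Quasi-stationary behavior for an hybrid model of chemostat: the Crump--Young model. arXiv:2205.05318.

\bibitem{CDV} A. Cohen, I. Daubechies and P. Vial. Wavelets on the interval and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.} 1 (1993).

\bibitem{Due} M. Duerinckx. On the size of chaos via Glauber calculus in the classical mean-field dynamics. \emph{Comm. Math. Phys.} 382 (2021).

\bibitem{FHJK} J. Y. Fan, K. Hamza, P. Jagers and F. C. Klebaner. Convergence of the age structure of general schemes of population processes. \emph{Bernoulli} 26 (2020).

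\bibitem{HZZ} Z. Hao, X. Zhang and X. Zhao. Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels. arXiv:2607.13379.

\bibitem{Hit} P. Hitczenko. Best constants in martingale version of Rosenthal's inequality. \emph{Ann. Probab.} 18 (1990).

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).

\bibitem{Kurtz} T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6 (1978).

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{Mel} S. M\'el\'eard. Convergence of the fluctuations for interacting diffusions with jumps associated with Boltzmann equations. \emph{Stochastics Stochastics Rep.} 63 (1998).

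\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{Tan} H. Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978).

\bibitem{Tch} J. Tchouanti. Well posedness and stochastic derivation of a diffusion-growth-fragmentation equation in a chemostat. arXiv:2203.10809.

\bibitem{Tran} V. C. Tran. \emph{Mod\`eles particulaires stochastiques pour des probl\`emes d'\'evolution adaptative et pour l'approximation de solutions statistiques}. PhD thesis, Universit\'e Paris X, 2006.

\bibitem{Zai} A. Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Stat.} 2 (1998).

\bibitem{Kin} \emph{A quantitative functional central limit theorem for kinetic Coulomb and Riesz systems with velocity diffusion}. Preprint, arXiv:2612.39157.

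\end{thebibliography}

\end{document}
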